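\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}
\title{First integrals, symmetries and Liouville integrability of the Kontsevich system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kontsevich system is a pair of differential equations for two non-commuting invertible variables. Wolf and Efimovskaya found a Lax pair for it, and conjectured that the Lax matrix accounts for all of its trace integrals. We prove this conjecture, give a basis of the integrals, and show that they are in involution. We also determine all non-commutative first integrals and all Laurent polynomial symmetries. For $N\times N$ matrices we show that the system is Liouville integrable, with exactly $N(N+1)/2$ independent rational invariant integrals. The integrals are constructed from a quasi-determinant of the Lax matrix. Their completeness is proved by averaging, which reduces the problem to the non-commutative Manakov top, and by an expansion over closed paths.
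\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Evolution equations in non-commuting variables}
A differential equation whose right-hand side is a non-commutative Laurent polynomial makes sense for matrices of every size. Such equations were studied systematically in \cite{MS}. They have two kinds of conserved quantities: elements of the algebra which are constant in time, and elements whose trace is constant in time.

A Lax pair produces conserved traces. It does not show that they are in involution, that there are enough of them for a given matrix size, or that there are no others. The last question concerns words of unbounded length, and cannot be decided by a finite computation. The aim of this paper is to answer all three questions for the system proposed by Kontsevich.

\subsection{The Kontsevich system}
Let $\cA=\C\langle u^{\pm1},v^{\pm1}\rangle$ be the group algebra of the free group on $u,v$. Let $\tr:\cA\to\cA_\natural=\cA/[\cA,\cA]$ be the projection. The space $\cA_\natural$ has a basis indexed by conjugacy classes. The Kontsevich system is the derivation $D$ of $\cA$ given by
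\begin{equation}\label{kon}
Du=uv-uv^{-1}-v^{-1},\qquad Dv=-vu+vu^{-1}+u^{-1}.
\end{equation}
A \emph{first integral} is an element of $\cA$ killed by $D$, a \emph{trace integral} is an element of $\cA_\natural$ killed by $D$, and a \emph{symmetry} is a derivation of $\cA$ commuting with $D$. The basic first integral and trace integral are
$$c=uvu^{-1}v^{-1},\qquad h=\tr\,(u+v+u^{-1}+v^{-1}+u^{-1}v^{-1}).$$
The system is the continuous companion of a non-commutative birational map, for which see \cite{Kon}.

Wolf and Efimovskaya \cite{WE} found the Lax representation $DL=[M,L]$, where, with $p=v^{-1}u^{-1}+u^{-1}$,
\begin{equation}\label{lax}
L=\begin{pmatrix}u+v^{-1}&\la v+p+1\\ v^{-1}+\la^{-1}u& v+p+\la^{-1}\end{pmatrix},\quad
M=\begin{pmatrix}u+v^{-1}-v&\la v\\ v^{-1}&u\end{pmatrix}.
\end{equation}
It can be checked directly from $Dv=-v(u-p)$ and $Dp=uv^{-1}u^{-1}+(v^{-1}-v)p$. They computed integrals and symmetries of low degree, and conjectured that all trace integrals come from $L$. Arthamonov \cite{Ar} gave the Hamiltonian formalism recalled in Section \ref{hamsec}, and used it to construct an infinite family of commuting flows. It attaches to each $f\in\cA_\natural$ a derivation $X_f$, with $X_h=D$, and gives a Lie bracket $\{f,g\}=X_fg$. As far as we know, neither the completeness of these integrals nor Liouville integrability for all matrix sizes has been proved before.

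\subsection{Results}
Let $\cW\subset\cA_\natural$ be the linear span of the coefficients of the Laurent polynomials $\tr L(\la)^k$, $k\ge0$. Here the trace of a matrix over $\cA$ is the class of the sum of its diagonal entries. All elements of $\cW$ are trace integrals.

\begin{thm}\label{main}
The space of trace integrals of \eqref{kon} is $\cW$. It has the basis $\{H_{k,j}:k\ge0,\ j\in\Z\}$ of Definition \ref{Hdef}, and $\{\cW,\cW\}=0$.
\end{thm}

Thus $\cW$ is a maximal abelian subalgebra of $\cA_\natural$, and it is the centralizer of the single element $h$.

\begin{thm}\label{symthm}
The algebra of first integrals of \eqref{kon} is $\C[c^{\pm1}]$. The symmetries are exactly the derivations $X_f$ with $f\in\cW$, and they commute with each other.
\end{thm}

\begin{thm}\label{matthm}
For every $N\ge1$, the system \eqref{kon} is Liouville integrable on the Poisson variety $GL_N^2/\!\!/GL_N$. This variety has dimension $N^2+1$ and generic rank $N^2-N+2$, and $\cW$ contains $N(N+1)/2$ independent functions in involution. Every rational first integral on this variety is algebraic over the field generated by $\cW$.
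\end{thm}

\begin{example}
We have $H_{0,j}=\tr c^j$ and $H_{1,0}=h$. For $j\ge1$, formula \eqref{Kinv} below gives
$$H_{1,j}=\tr\,(u+uvu^{-1}+v^{-1}+vu^{-1}v^{-1}+u^{-1}v^{-1}+1)\,c^j .$$
It is already not obvious that these traces belong to $\cW$.
\end{example}

\subsection{Plan of the paper}
We identify an integral by its component of highest degree in $u$.

Section \ref{prelim} recalls the Hamiltonian structure and introduces the grading. In Section \ref{laxsec} we invert $L$ by means of a quasi-determinant, and obtain elements of $\cW$ with explicit leading components. In Section \ref{avsec} we show that the leading component of any integral is conserved by the Manakov top \cite{Man,MS}. The method is averaging, in the spirit of Poincar\'e's work on the non-existence of integrals. The obstruction appears at the third order. Section \ref{pathsec} bounds the space of trace integrals of the Manakov top by a sum over closed paths. This plays the role of Rybnikov's theorem \cite{Ry} on centralizers of quadratic Hamiltonians in Poisson--Lie algebras. Sections \ref{freesec} and \ref{matsec} apply these results to the free algebra and to matrices of fixed size.

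\section{Hamiltonian structure and gradings}\label{prelim}

We regard elements of $\cA$ and $\cA_\natural$ as functions on $GL_N^2=GL_N(\C)^2$. An element which vanishes for all $N$ is zero, because free groups are residually finite and conjugacy separable \cite{LS}.

\subsection{The bracket}\label{hamsec}
The cyclic derivatives of $f\in\cA_\natural$ are the elements $\partial_uf,\partial_vf\in\cA$ such that $Xf=\tr(X(u)\,\partial_uf+X(v)\,\partial_vf)$ for every derivation $X$. Set
\begin{equation}\label{Xf}
X_fu=uv\,\partial_vf,\qquad X_fv=-vu\,\partial_uf,
\end{equation}
so that
\begin{equation}\label{bracket}
\{f,g\}=X_fg=\tr\,(uv\,\partial_vf\,\partial_ug-vu\,\partial_uf\,\partial_vg).
\end{equation}
We use the following facts from \cite{Ar}: \eqref{bracket} is a Lie bracket, $[X_f,X_g]=X_{\{f,g\}}$, and $X_h=D$. Up to sign this is the Goldman bracket \cite{Go} of the punctured torus. By \cite{CB}, it induces a Poisson bracket on $\C[GL_N^2]^{GL_N}$ for every $N$.

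Write an arbitrary derivation as $Xu=uB$, $Xv=-vA$. Expanding $Xc$, we see that $Xc=0$ if and only if
\begin{equation}\label{cycle}
(u^{-1}Au-A)+(v^{-1}Bv-B)=0 .
\end{equation}
The next lemma is a free group version of Voiculescu's description of cyclic gradients \cite{Vo}.

\begin{lemma}\label{exact}
The derivations which kill $c$ are the sums $X_f+S$, where $f\in\cA_\natural$ and $Su=su$, $Sv=tv$ with $s,t\in\C$. Moreover $X_f=0$ only if $f$ is constant.
\end{lemma}
\begin{proof}
Consider the graph whose vertices are the elements $g$ of the free group, with edges $g\to u^{-1}gu$ and $g\to v^{-1}gv$. Equation \eqref{cycle} says that $(A,B)$ is a $1$-cycle. The component of $g\ne1$ has as fundamental group the centralizer of $g$, which is infinite cyclic. Its space of cycles is therefore spanned by the closed path which reads $g$. This cycle is $(u\partial_u\tr g,\,v\partial_v\tr g)$. The component of $1$ consists of two loops, which give $S$.
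\end{proof}

Let $\sigma$ be the automorphism, and $\theta$ the anti-automorphism, of $\cA$ which exchange $u$ and $v$. Then $\sigma D\sigma=-D$. Since $\partial_u(\theta f)=\theta(\partial_vf)$, formula \eqref{bracket} gives
\begin{equation}\label{theta}
\theta\{f,g\}=\{\theta g,\theta f\}.
\end{equation}

\subsection{Gradings}
The exponent sums in $u$ and in $v$ define a bigrading of $\cA$ and $\cA_\natural$. We have $D=D_1+\dots+D_5$, with the following homogeneous components.
$$
\begin{array}{c|ccccc}
&D_1&D_2&D_3&D_4&D_5\\ \hline
\text{bidegree}&(1,0)&(0,1)&(0,-1)&(-1,0)&(-1,-1)\\
u\mapsto&0&uv&-uv^{-1}&0&-v^{-1}\\
v\mapsto&-vu&0&0&vu^{-1}&u^{-1}
\end{array}
$$
The \emph{leading component} of an element is its component of highest $u$-degree. Put
$$a=u^{-1},\qquad b=vu^{-1}v^{-1},\qquad \cB=\C\langle a^{\pm1},b^{\pm1}\rangle\subset\cA .$$
The elements $a,b$ generate a free group of rank two, which contains $c=a^{-1}b$. The \emph{commutative image} $\bar F\in\C[x^{\pm1},y^{\pm1}]$ of $F\in\cB_\natural$ is obtained by setting $a=x$, $b=y$. Comparing cyclically reduced words, we see that
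\begin{equation}\label{kernel}
\ker(\cB_\natural\to\cA_\natural)={\rm span}\{\tr a^m-\tr b^m: m\in\Z\}.
\end{equation}
In particular, $F\mapsto\bar F$ is injective on this kernel.

\begin{lemma}\label{lead}
The leading component of a non-zero first integral lies in $\cB$, and that of a non-zero trace integral lies in the image of $\cB_\natural$. In both cases its $u$-degree is non-negative.
\end{lemma}
\begin{proof}
The leading component is killed by $D_1$. On matrices, the flow of $D_1$ is $v\mapsto ve^{-tu}$. If the eigenvalues of $u$ are linearly independent over $\mathbb Q$, the matrices $e^{-tu}$ are Zariski dense in the centralizer of $u$. Such $u$ are Zariski dense. Hence
\begin{equation}\label{torus}
D_1g=0\quad\Longrightarrow\quad g(u,vz)=g(u,v)\ \text{ whenever } zu=uz ,
\end{equation}
and this holds for rational functions $g$ as well. So the automorphism $\tau:u\mapsto u,\ v\mapsto vu$ permutes the finite support of the leading component.

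In a reduced word, $\tau^n$ adds $n$ to an exponent of $u$ lying between two letters $v$, and $-n$ to one lying between two letters $v^{-1}$. It also changes the first exponent if the first of the letters $v^{\pm1}$ is $v^{-1}$, and the last exponent if the last of them is $v$. A word with finite orbit therefore lies in the group generated by $a,b$. The same argument for cyclically reduced words shows that a conjugacy class with finite orbit meets this group. This proves the first statement.

In particular, the leading component has $v$-degree $0$. Applying $\sigma$, the component of highest $v$-degree has $u$-degree $0$. So the highest $u$-degree is at least $0$.
\end{proof}

\section{Integrals from the inverse Lax matrix}\label{laxsec}

\subsection{A quasi-determinant}
The Lax matrix factors as $L=JK$, with
$$J=\begin{pmatrix}1&1\\1&\la^{-1}\end{pmatrix},\qquad K=\begin{pmatrix}v^{-1}&p\\u&1+\la v\end{pmatrix}.$$
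The quasi-determinant \cite{GGRW} of $K$ at the entry $(2,2)$ is
$$\Delta=1+\la v-uvp=(\la-c)v .$$
It is invertible in both $\cA((\la))$ and $\cA((\la^{-1}))$. Over either ring, $L^{-1}=K^{-1}J^{-1}$, where
\begin{equation}\label{Kinv}
K^{-1}=\begin{pmatrix}v+vp\,\Delta^{-1}uv&-vp\,\Delta^{-1}\\-\Delta^{-1}uv&\Delta^{-1}\end{pmatrix},\qquad
J^{-1}=\frac1{1-\la}\begin{pmatrix}1&-\la\\-\la&\la\end{pmatrix},
\end{equation}
and $vp=(1+v)u^{-1}$.

\begin{lemma}\label{inverse}
In both expansions, the coefficients of $\tr L^{-k}$, $k\ge1$, lie in $\cW$. Also $\tr c^j\in\cW$ for all $j\in\Z$.
\end{lemma}
\begin{proof}
We claim that, in both topologies, $L^{-1}$ is a limit of polynomials in $L$ with coefficients in $\C[\la^{\pm1}]$. It suffices to find such a polynomial $\Pi=1-LR$ whose powers tend to zero, for then $L^{-1}=R\sum_{m\ge0}\Pi^m$. Write
$$L=\la^{-1}e+L_0+\la\begin{pmatrix}0&v\\0&0\end{pmatrix},\qquad e=\begin{pmatrix}0&0\\u&1\end{pmatrix}.$$

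At $\la=0$, take $\Pi=(\la L-1)^2(L+1)$. The matrix $e$ is idempotent, and $e'=1-e$ satisfies $e'L_0e'=-e'$, because $u+v^{-1}-(p+1)u=-1$. Modulo $\la^2$,
$$\la\Pi\equiv(\la L_0-e')^2\big(e+\la(L_0+1)\big)\equiv\la\,(e'L_0e'+e')=0 .$$
Hence $\Pi=O(\la)$.

At $\la=\infty$, take $\Pi=1-\la^{-1}L^2$. This is a polynomial in $\la^{-1}$ with strictly upper triangular constant term, so $\Pi^2=O(\la^{-1})$.

The claim follows, and with it the statement on $\tr L^{-k}$. Since $(m+1)\tr(L^m\partial_\la L)=\partial_\la\tr L^{m+1}$, the coefficients of
$$\tr(L^{-1}\partial_\la L)=\tr(J^{-1}\partial_\la J)+\tr\,(\la-c)^{-1}$$
also lie in $\cW$. The first term is scalar, and $\tr 1\in\cW$. The two expansions of the second term give all $\tr c^j$.
\end{proof}

\subsection{Leading components}
\begin{defn}\label{Hdef}
Let $H_{0,j}=\tr c^j$. For $k\ge1$ let $H_k(\la)=(\la^{-1}-1)^k\tr L^{-k}$. For $j\ge0$, let $H_{k,j}$ be the coefficient of $\la^{-k-j}$ in its expansion at $\infty$. For $j\ge1$, let $H_{k,-j}$ be the coefficient of $\la^j$ in its expansion at $0$.
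\end{defn}

Let $T_{k,j}\in\cB_\natural$ be the corresponding coefficients of $\tr(\la a-b)^{-k}$, and put $T_{0,j}=\tr c^j$. Up to non-zero constant factors,
\begin{equation}\label{images}
\bar T_{k,j}=x^{-k-j}y^{j}\quad(j\ge0),\qquad \bar T_{k,-j}=x^jy^{-k-j}\quad(j\ge1).
\end{equation}

\begin{prop}\label{Hprop}
The elements $H_{k,j}$ lie in $\cW$ and are linearly independent. Both $H_{k,j}$ and $\theta H_{k,j}$ have $u$-degree $k$ and leading component $T_{k,j}$.
\end{prop}
\begin{proof}
Membership in $\cW$ is Lemma \ref{inverse}. The assertion on leading components is clear for $k=0$, since $\theta c=u^{-1}v^{-1}uv$ is conjugate to $c$. Let $k\ge1$.

The element $\Delta^{-1}$ has bidegree $(0,-1)$. The entries of $K^{-1}$ have $u$-degree at most $1$, and only the $(2,1)$ entry attains it. Thus $H_k(\la)$ has $u$-degree at most $k$, with component of degree $k$ equal to
$$\tr(\Delta^{-1}uv)^k=\tr\big((\la-c)^{-1}u\big)^k=\tr(\la a-b)^{-k}.$$

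The entries of $K^{-1}$ also have $v$-degree at most $1$, and only the $(1,1)$ entry attains it. With $\tilde v=u^{-1}vu$, its part of degree $1$ is
$$v+v(\la\tilde v-v)^{-1}v=\la\,(\la v^{-1}-\tilde v^{-1})^{-1}=\la\,\theta(\la a-b)^{-1}.$$
Thus $H_k(\la)$ has $v$-degree at most $k$, with component of $v$-degree $k$ equal to $\theta\tr(\la a-b)^{-k}$.

For fixed $k$ the monomials \eqref{images} are distinct, and for $k\ge1$ they do not include $y^{-k}$. By \eqref{kernel}, the $T_{k,j}$ are linearly independent in $\cA_\natural$. The proposition follows.
\end{proof}

\section{Averaging and the Manakov top}\label{avsec}

The Manakov top is the derivation
\begin{equation}\label{manakov}
Ea=0,\qquad Eb=[a,b^2]=[ab+ba,\,b].
\end{equation}
Fix $N$, and let $\cZ$ be the variety of pairs $(a,b)$ of conjugate invertible matrices with simple spectrum. The vector field $E$ is tangent to $\cZ$. Over $\cZ$, the map $(u,v)\mapsto(a,b)$ is a principal bundle, whose group is the centralizer of $u$ acting on $v$ from the right.

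\begin{prop}\label{average}
Let $f$ be a conjugation invariant rational function on $GL_N^2$ with $Df=0$. Write $f(tu,v)=\sum_{m\le k}t^mf_m(u,v)$ for its expansion at $t=\infty$. Then $f_k=F(a,b)$ for an invariant rational function $F$ on $\cZ$, and $EF=0$.
\end{prop}

The equation $Df=0$ reads
\begin{equation}\label{recur}
D_1f_{m-1}+(D_2+D_3)f_m+(D_4+D_5)f_{m+1}=0 .
\end{equation}
In particular $D_1f_k=0$, and the existence of $F$ follows from \eqref{torus}. The rest of this section proves that $EF=0$.

\subsection{Fourier expansion along the fibres}
Work over a small ball around a general point of $\cZ$. Let $\alpha_i$ and $P_i$ be the eigenvalues and spectral projectors of $a$. Write $v=v_0\sum_iz_iP_i$, where $v_0$ is a holomorphic local section. We restrict $z$ to a thin polyannulus on which $f_k,\dots,f_{k-3}$ have no poles. This is possible, since a non-zero Laurent polynomial has no zeros on a torus with suitable radii.

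Every holomorphic function $g$ on this domain is a Laurent series in $z$. The $v$-degree is the total degree in $z$. Let $\langle g\rangle$ be the constant term. The operator $D_1$ multiplies the coefficient of $z^n$ by $-\sum_in_i/\alpha_i$, which is not identically zero for $n\neq0$. Therefore:
\begin{itemize}
\item the kernel of $D_1$ consists of the functions of $(a,b)$, so that $D_1$ is injective in each non-zero $v$-degree;
\item $\langle D_1g\rangle=0$ for every $g$.
\end{itemize}

For a matrix $X$, let $\delta_X$ be the vector field $(a,b)\mapsto(-Xa,-Xb)$ on $GL_N^2$. These satisfy $[\delta_X,\delta_Y]=\delta_{[X,Y]}$. Direct computation shows that, on functions of $(a,b)$,
\begin{equation}\label{Ddelta}
D_1=D_4=0,\qquad D_2=\delta_v,\qquad D_3=-\delta_{v^{-1}},\qquad D_5=-\delta_{av^{-1}} .
\end{equation}
Given a holomorphic function $F$ on the ball, extend it holomorphically to a neighbourhood in $GL_N^2$. Define the matrix function $\Phi$ by $\delta_XF=\tr(\Phi X)$, and put $\Phi_X=\delta_X\Phi$. Then
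\begin{equation}\label{hessian}
\tr(\Phi_XY)-\tr(\Phi_YX)=\tr(\Phi[X,Y]).
\end{equation}
Set
$$F^+=\tr(a\Phi v),\qquad F^-_m=\tr(\Phi a^mv^{-1})\quad(m=1,2).$$
Since $D_1v=-vu$ and $D_1v^{-1}=uv^{-1}$, we have
\begin{equation}\label{homological}
D_1F^+=-D_2F,\qquad D_1F^-_1=-D_3F,\qquad D_1F_2^-=-D_5F .
\end{equation}

\begin{lemma}\label{twoav}
For every such $F$,
$$\langle D_2F_1^-+D_3F^+\rangle=0,\qquad \langle D_2F^-_2+D_5F^+\rangle=\tr(\Phi[b,a]).$$
\end{lemma}
\begin{proof}
From \eqref{Ddelta}, $D_5v=a$ and $b=vav^{-1}$ we obtain
\begin{align*}
D_2F_1^-&=\tr(\Phi_v\,av^{-1})-\tr(\Phi b),\\
D_3F^+&=-\tr(\Phi_{v^{-1}}\,va)+\tr(\Phi a),\\
D_2F_2^-&=\tr(\Phi_v\,a^2v^{-1})-\tr\Phi(b^2+ab),\\
D_5F^+&=-\tr(\Phi_{av^{-1}}\,va)+\tr\Phi(a^2+ba).
\end{align*}
The last term of each line is independent of $z$. The matrices $V_i=vP_i$ and $W_i=P_iv^{-1}$ are proportional to $z_i$ and $z_i^{-1}$ respectively. Hence, for $m=1,2$, the first terms of the corresponding two lines contribute
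\begin{align*}
\sum_i\alpha_i^m\big(\tr(\Phi_{V_i}W_i)-\tr(\Phi_{W_i}V_i)\big)
&=\sum_i\alpha_i^m\tr\Phi\,(vP_iv^{-1}-P_i)\\
&=\tr\Phi\,(b^m-a^m)
\end{align*}
to the constant term, by \eqref{hessian}. Adding the last terms gives the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{average}}
Let $f_{m,l}$ be the part of $f_m$ of $v$-degree $l$. By \eqref{recur} with $m=k$, and \eqref{homological},
$$f_{k-1}=F^++F_1^-+G,$$
where $G$ is a function of $(a,b)$. The parts of $v$-degree $1$ and $-1$ of \eqref{recur} with $m=k-1$ are
$$D_1f_{k-2,1}=-D_2G,\qquad D_1f_{k-2,-1}=-D_3G-D_5F .$$
Therefore $f_{k-2,1}=G^+$ and $f_{k-2,-1}=G_1^-+F_2^-$. The part of $v$-degree $0$ of \eqref{recur} with $m=k-2$ is now
$$D_1f_{k-3,0}+(D_2G_1^-+D_3G^+)+(D_2F_2^-+D_5F^+)=0 .$$
Take constant terms, and apply Lemma \ref{twoav} to $G$ and to $F$. The unknown function $G$ drops out, and we find $\delta_{[b,a]}F=0$.

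The vector field $\delta_{[b,a]}$ sends $a\mapsto[a,b]a=[a,ba]$ and $b\mapsto[a,b]b=[b,ba]+[a,b^2]$. It is thus the sum of $E$ and an infinitesimal conjugation. As $F$ is invariant, $EF=0$. \qed

\begin{cor}\label{avcor}
Let $f\in\cA_\natural$ be a trace integral of $u$-degree at most $k$, whose component of degree $k$ is represented by $F\in\cB_\natural$. Then $EF=0$ in $\cB_\natural$.
\end{cor}
\begin{proof}
By Proposition \ref{average} for all $N$, the image of $EF$ in $\cA_\natural$ is zero. Its commutative image is zero as well, by \eqref{manakov}. Now use \eqref{kernel}.
\end{proof}

\section{Trace integrals of the Manakov top and closed paths}\label{pathsec}

In this section $a$ and $b$ are arbitrary invertible matrices, not necessarily conjugate.

\subsection{The path expansion}
Let $F\in\cB_\natural$. Take $a=\diag(x_i)$ and $b=\diag(y_i)+\beta$, and put $\pi_i=(x_i,y_i)$. Expanding in $\beta$ turns $F$ into a sum over closed paths on the vertex set $\{1,\dots,N\}$:
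\begin{equation}\label{paths}
F=\sum_i\bar F(\pi_i)+\sum_{r\ge1}\frac1r\sum_{i_1,\dots,i_r}\varphi_r(\pi_{i_1},\dots,\pi_{i_r})\,\beta_{i_1i_2}\beta_{i_2i_3}\cdots\beta_{i_ri_1}.
\end{equation}
The weights $\varphi_r$ are cyclically symmetric Laurent polynomials, independent of $N$. The case $N=1$ shows that
\begin{equation}\label{diagonal}
\varphi_2(\pi,\pi)=\partial_y^2\bar F(\pi).
\end{equation}

From now on $\beta$ has zero diagonal. The flow \eqref{manakov} fixes the $x_i$ and $y_i$, and
\begin{equation}\label{Ebeta}
E\beta_{ij}=(x_i-x_j)\Big((y_i+y_j)\beta_{ij}+\sum_l\beta_{il}\beta_{lj}\Big).
\end{equation}

\begin{lemma}\label{area}
If $EF=0$, then for $r\ge3$, with indices modulo $r$,
\begin{multline}\label{areaeq}
\varphi_r(\pi_1,\dots,\pi_r)\sum_i(x_iy_{i+1}-x_{i+1}y_i)\\
=\sum_i(x_{i+1}-x_{i-1})\,\varphi_{r-1}(\pi_1,\dots,\widehat{\pi_i},\dots,\pi_r).
\end{multline}
\end{lemma}
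\begin{proof}
Take $N=r$ and extract the coefficient of $\beta_{12}\beta_{23}\cdots\beta_{r1}$ in $EF$. The linear part of \eqref{Ebeta}, applied to this cycle, gives the left-hand side. The quadratic part inserts the vertex $i$ into the cycle which omits it, with the factor $x_{i-1}-x_{i+1}$.
\end{proof}

The sum on the left of \eqref{areaeq} is twice the area of the polygon $\pi_1\cdots\pi_r$. It is not identically zero, so $\varphi_2$ determines all higher weights. It vanishes on degenerate triangles, and this constrains $\varphi_2$.

\subsection{Uniqueness of the integrals}
\begin{prop}\label{manprop}
Let $F\in\cB_\natural$ satisfy $EF=0$.
\begin{itemize}
\item[(i)] If $\bar F=0$, then $F=0$.
\item[(ii)] $\bar F$ contains no monomial $x^my^n$ with $m<0$ and $n<0$.
\end{itemize}
\end{prop}
\begin{proof}
Restrict to a general line $\pi(x)=(x,sx+t)$, and put
$$\psi(x,x')=(x'-x)\,\varphi_2(\pi(x),\pi(x')).$$
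This function is antisymmetric. By \eqref{areaeq} with $r=3$, it satisfies $\psi(x_1,x_2)+\psi(x_2,x_3)+\psi(x_3,x_1)=0$. Hence $\psi(x,x')=g(x')-g(x)$ for a rational function $g$. By \eqref{diagonal},
\begin{equation}\label{primitive}
g'(x)=(\partial_y^2\bar F)(x,sx+t).
\end{equation}

If $\bar F=0$, then $g$ is constant on a general line, so $\varphi_2=0$. Lemma \ref{area} gives $\varphi_r=0$ for all $r\ge2$. By \eqref{paths}, $F$ vanishes for all $N$. This proves (i).

The derivation $E$ is bihomogeneous in $a,b$. For (ii) we may therefore suppose that $\bar F=x^my^n$ with $m,n<0$. The residue at $x=0$ of the right-hand side of \eqref{primitive} is
$$n(n-1)\binom{n-2}{-m-1}s^{-m-1}t^{m+n-1}\ne0 .$$
But the derivative of a rational function has no residues.
\end{proof}

\section{Application I: integrals and symmetries in the free algebra}\label{freesec}

\subsection{Trace integrals}
\begin{proof}[Proof of Theorem \ref{main}]
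Let $f\neq0$ be a trace integral of $u$-degree $k$. By Lemma \ref{lead}, $k\ge0$, and the leading component is represented by some $F\in\cB_\natural$ of total degree $-k$ in $a,b$. By Corollary \ref{avcor}, $EF=0$. The same corollary, applied to $H_{k,j}$, gives $ET_{k,j}=0$. Also $E\tr b^{-k}=0$, by \eqref{manakov}.

By Proposition \ref{manprop}(ii), $\bar F$ is a linear combination of the monomials \eqref{images} and $y^{-k}$. By part (i), $F$ is a linear combination of the $T_{k,j}$ and $\tr b^{-k}$. In $\cA_\natural$ we have $\tr b^{-k}=\tr a^{-k}=T_{k,0}$. So we can lower the degree of $f$ by subtracting a linear combination of the $H_{k,j}$. After finitely many steps we reach an integral with no component of non-negative degree, and it is zero by Lemma \ref{lead}. With Proposition \ref{Hprop}, this shows that the $H_{k,j}$ form a basis of the trace integrals, and that these are exactly the elements of $\cW$.

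It remains to prove involutivity. We have $\theta h=h$, so by \eqref{theta} the involution $\theta$ preserves the centralizer $\cW$ of $h$. By Proposition \ref{Hprop}, $\theta-1$ strictly lowers the $u$-degree on $\cW$, and is therefore locally nilpotent. Since $\theta^2=1$, it follows that $\theta$ is the identity on $\cW$. For $f,g\in\cW$, the Jacobi identity gives $\{f,g\}\in\cW$. Then \eqref{theta} reads $\{f,g\}=\{g,f\}$, so $\{f,g\}=0$.
\end{proof}

\subsection{First integrals and symmetries}
\begin{proof}[Proof of Theorem \ref{symthm}]
Let $f\ne0$ be a first integral, with leading component $f_k\in\cB$, and put $\gamma=[f_k,c]$. For $m\ge1$, the element $\tr[f,c]^m$ is a trace integral of $u$-degree at most $km$. Its component of that degree is $\tr\gamma^m$, whose commutative image is zero. By Corollary \ref{avcor} and Proposition \ref{manprop}(i), $\tr\gamma^m=0$ for all $m$. Thus $\gamma$ is nilpotent on matrices of every size. Generic matrices generate a division ring, by Amitsur's theorem \cite{Am}, so $\gamma=0$.

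Conjugation by $c$ now permutes the finite support of $f_k$. Each element of the support commutes with a non-trivial power of $c$. It is therefore a power of $c$, because $c$ is not a proper power. Hence $k=0$ and $f_0\in\C[c^{\pm1}]$. The integral $f-f_0$ has no component of non-negative degree, and vanishes by Lemma \ref{lead}.

Next let $X$ be a symmetry. Then $Xc$ is a first integral, so $Xc\in\C[c^{\pm1}]$. The map $g\mapsto\tr(g^{-1}Xg)$ is a homomorphism from the free group to the abelian group $\cA_\natural$, so it kills $c$. As the $\tr c^j$ are linearly independent, $Xc=0$. Write $X=X_f+S$ as in Lemma \ref{exact}. The bidegrees of the $D_i$ give $[S,D]=X_{Sh}$. Thus $[X,D]=0$ means that
\begin{equation}\label{symeq}
Df=Sh-\kappa
\end{equation}
for a constant $\kappa$. We evaluate this equation on scalar solutions, for which
$$Sh=s\,(u-u^{-1}-u^{-1}v^{-1})+t\,(v-v^{-1}-u^{-1}v^{-1}).$$

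In each of the coordinate systems $(\xi,\eta)=(u^{-1},u+v)$ and $(\xi,\eta)=(v^{-1},v+u^{-1})$, the scalar vector field is regular along $\xi=0$, with $D\xi=1$ there. So there are solutions which have a pole at time $\tau=0$, with respectively
\begin{align*}
u&=\tau^{-1}+O(1),& v&=-\tau^{-1}+O(1),\\
v&=\tau^{-1}+O(1),& u^{-1}&=-\tau^{-1}+O(1).
\end{align*}
Along them $Sh$ has residues $s-t$ and $s+t$, while $Df=df/d\tau$ has none. Hence $S=0$. Evaluating \eqref{symeq} at the equilibrium $u=v$, $u^3=u+1$, gives $\kappa=0$. Thus $f\in\cW$ and $X=X_f$.

Conversely, the derivations $X_f$, $f\in\cW$, commute with each other by Theorem \ref{main}, and $D$ is one of them.
\end{proof}

\section{Application II: matrices of a fixed size}\label{matsec}

We now prove Theorem \ref{matthm}. The case $N=1$ is that of a Hamiltonian system with one degree of freedom, so we assume $N\ge2$.

\subsection{The rank of the bracket}
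A general pair $(u,v)$ is irreducible and $c$ has simple spectrum: an example is a general diagonal $u$ with a cyclic permutation matrix $v$. At such a point the quotient is smooth of dimension $N^2+1$, and its cotangent space is spanned by differentials of traces \cite{Pr}.

Write a covector as $\tr(du\,u^{-1}A+dv\,v^{-1}B)$. It annihilates the conjugation orbit exactly when \eqref{cycle} holds. By \eqref{Xf}, its Hamiltonian vector is $(uB,-vA)$. The Hamiltonian vectors therefore form the kernel of $dc$, which has dimension $N^2+1$. Those tangent to the orbit are the conjugations by matrices commuting with $c$, and they form a space of dimension $N-1$. The rank is thus $N^2-N+2$. The number of independent commuting functions required for Liouville integrability is
$$N^2+1-\tfrac12(N^2-N+2)=\tfrac12N(N+1).$$

\subsection{Independence of the integrals}
Let $\cZ'$ be the variety of pairs $(x,b)$, where $a=\diag(x_1,\dots,x_N)$ and $(a,b)\in\cZ$. We work near the section
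$$b=\diag(y_i),\qquad y_i=x_{i+1}\quad(i\in\Z/N\Z).$$
The $x_i$ and the off-diagonal entries $\beta_{ij}$ of $b$ are local coordinates there, and
$$b_{ii}=y_i-\sum_{j\ne i}\frac{\beta_{ij}\beta_{ji}}{y_i-y_j}+O(\beta^3).$$

\begin{lemma}\label{lower}
Among the $H_{k,j}$ there are $N(N+1)/2$ algebraically independent functions on $GL_N^2$.
\end{lemma}
\begin{proof}
It suffices to prove this for their leading components $T_{k,j}$. By Newton's identities for $(\la a-b)^{-1}$, the field which these generate contains the coefficients of $\det(\mu+\la a-b)$. The $x_i$ are algebraic over these coefficients. With $\ell_i=\mu+\la x_i-y_i$, we have
$$\det(\mu+\la a-b)=\prod_i\ell_i-\la\sum_{i<j}\frac{x_i-x_j}{y_i-y_j}\,\beta_{ij}\beta_{ji}\prod_{l\ne i,j}\ell_l+O(\beta^3).$$

For general $x$, no three of the points $(x_i,x_{i+1})$ are collinear. Indeed, given three indices $i,j,l$, one can specialize so that $x_j=x_l\ne x_i$ and $x_{j+1}\ne x_{l+1}$. So the lines $\ell_i=0$ meet pairwise in distinct points. Evaluation at these points shows that the products $\prod_{l\ne i,j}\ell_l$ are linearly independent.

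Consequently there are affine combinations of the coefficients, over $\C(x)$, whose lowest order terms are the $N(N-1)/2$ products $\beta_{ij}\beta_{ji}$. Together with the $x_i$ they are algebraically independent.
\end{proof}

The integrals are in involution by Theorem \ref{main}, so the system is Liouville integrable.

\subsection{Absence of further integrals}
We use a form of Ziglin's lemma \cite{Zi}. Let $\cK$ be a subfield of the function field of a variety, and consider the order of vanishing along a smooth subvariety. Then the initial forms of the elements of $\cK$ generate a field of the same transcendence degree as $\cK$. For the whole function field this is clear. For $\cK$ it then follows from Abhyankar's inequality, applied to the extensions $\cK/\C$ and (function field)$/\cK$.

Let $\cK$ be the field of invariant rational first integrals on $GL_N^2$. Apply the lemma to the expansion at $t=\infty$ in Proposition \ref{average}. It shows that the transcendence degree of $\cK$ is at most that of the field $\cK'$ of invariant rational functions on $\cZ$ killed by $E$.

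Now apply the lemma to $\cK'$, along the section of $\cZ'$ chosen above. The initial forms are rational functions of the $\beta_{ij}$ over $\C(x)$. They are invariant under diagonal conjugation, and are killed by the linear part
$$\beta_{ij}\mapsto(x_i-x_j)(y_i+y_j)\,\beta_{ij}$$
of $E$. Both actions are diagonal on monomials. So the initial forms are rational functions, over $\C(x)$, of those Laurent monomials $\prod\beta_{ij}^{n_{ij}}$ which have weight zero for both.

Put $m_{ij}=n_{ij}-n_{ji}$. Invariance under conjugation says that $\sum_jm_{ij}=0$ for all $i$. The second condition then becomes
$$0=\sum_{i<j}m_{ij}(x_i-x_j)(y_i+y_j)=\sum_{i,j}m_{ij}\,x_ix_{j+1}.$$
The coefficient of $x_ix_j$ gives $m_{i,j-1}=-m_{j,i-1}=m_{i-1,j}$. Thus $m_{ij}$ depends only on $i+j$ modulo $N$. It is then both symmetric and antisymmetric, hence zero.

The initial forms therefore lie in the field generated by the $x_i$ and the products $\beta_{ij}\beta_{ji}$, which has transcendence degree $N(N+1)/2$. By Lemma \ref{lower}, $\cK$ is algebraic over the field generated by $\cW$. This completes the proof of Theorem \ref{matthm}. \qed

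\section{Conclusion}

The Lax matrix \eqref{lax} accounts for every trace integral and every symmetry of the Kontsevich system. For each matrix size, it also accounts for every invariant rational integral, up to algebraic dependence. We have not described the common level sets of the integrals. One expects them to be open subsets of Jacobians of spectral curves, of genus $1+N(N-1)/2$.

The upper bounds of Sections \ref{avsec} and \ref{pathsec} use the Lax pair nowhere. They depend only on the terms of $h$ and on the Manakov top which these produce. The same method should apply to other Hamiltonians on the punctured torus which are sums of simple closed curves.

\end{document}
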